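\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Jscr{\mathscr{J}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Acal{\mathcal{A}}
\newcommand\Bcal{\mathcal{B}}
\newcommand\Mcal{\mathcal{M}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Tcal{\mathcal{T}}
\newcommand\Ucal{\mathcal{U}}
\newcommand\Id{\mathrm{Id}}
\newcommand\Jst{J_{\mathrm{st}}}
\newcommand\dibar{\overline\partial}
\newcommand\wh{\widehat}
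\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{The Oka principle for fibre bundles over tame Stein families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Jscr=\{J_t\}_{t\in T}$ be a tame family of Stein structures on a smooth manifold $X$. We prove the Oka principle with approximation for sections of $\Jscr$-holomorphic fibre bundles with Oka fibres over $T\times X$. This solves a problem of Forstneri\v c and Sigur{\dh}ard\'ottir, who treated maps to Oka manifolds. Here $T$ may be any paracompact Hausdorff space, and $J_t(x)$ need only be continuous in $(t,x)$. Smooth families admit smooth solutions. One ingredient is a version of Hamilton's stability theorem for deformations which are small only in the uniform norm. As an application, the holomorphic maps from any Stein manifold to any Oka manifold form a strong deformation retract of the space of continuous maps.
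\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth manifold of dimension $2n$. By a \emph{complex structure} on $X$ we mean a continuous endomorphism $J$ of $TX$ with $J^2=-\Id$ such that $X$ is covered by $J$-holomorphic charts of class $\Cscr^1$. By the Newlander--Nirenberg theorem, this includes all formally integrable structures of H\"older class $\Cscr^{(1,\alpha)}$; see \cite[Theorem 2.1]{FS}. A family $\Jscr=\{J_t\}_{t\in T}$ of complex structures is \emph{continuous} if $J_t(x)$ is continuous in $(t,x)$. No condition is imposed on derivatives. A continuous map on $T\times X$ is \emph{$\Jscr$-holomorphic} if it is $J_t$-holomorphic for each fixed $t$.

Forstneri\v c \cite{F24} established the Oka principle for maps from families of open Riemann surfaces to Oka manifolds. Forstneri\v c and Sigur{\dh}ard\'ottir \cite{FS} found that in higher dimensions the hulls of a compact set may jump. They called a family of Stein structures \emph{tame} if, for every compact $K\subset X$, the $J_t$-convex hull $\wh K_{J_t}$ is upper semicontinuous in $t$. Their main result \cite[Theorem 6.1]{FS} is the Oka principle with approximation for $\Jscr$-holomorphic maps from a tame family to an Oka manifold. It assumes that $T$ is $\sigma$-compact, Hausdorff and locally a Euclidean neighbourhood retract, and that $J_t$ is continuous in the $\Cscr^{2n+11}$ topology. They asked whether it holds for sections of fibre bundles \cite[Problem 10.3]{FS}, and raised the question of smooth dependence on $t$ in connection with \cite[Problem 10.1]{FS}. Subsequent work has produced further tame families \cite{FL}, further nontame families \cite{HKR}, and nonsolvability results for the $\dibar$-equation in the nontame case \cite{JY}.

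We answer both questions affirmatively and weaken the hypotheses on $T$ and $\Jscr$. The following is a special case of our main result, Theorem \ref{th:main}. The terminology is explained in Section \ref{sec:families}.

\begin{theorem}\label{th:intro}
Let $T$ be a paracompact Hausdorff space, $\Jscr=\{J_t\}_{t\in T}$ a continuous tame family of Stein structures on $X$, and $E\to T\times X$ a $\Jscr$-holomorphic fibre bundle whose fibre is an Oka manifold. Let $K\subset T\times X$ be proper over $T$ with $J_t$-convex fibres, let $Q\subset T$ be closed, and let $f$ be a continuous section of $E$ which is $\Jscr$-holomorphic near $K$ and on $Q\times X$.
\begin{enumerate}[\rm (a)]
\item There is a homotopy from $f$ to a $\Jscr$-holomorphic section $F$. It is fixed on $Q\times X$, and its members are $\Jscr$-holomorphic on a fixed neighbourhood of $K$ and approximate $f$ in the fine topology on $K$.
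\item Suppose that $T$ is a smooth manifold, $\Jscr$ and $E$ are smooth in all variables, and $f$ is smooth and $\Jscr$-holomorphic near $K\cup(Q\times X)$. Then $F$ can be chosen smooth on $T\times X$, with approximation in the fine $\Cscr^\infty$ topology on $K$.
\end{enumerate}
\end{theorem}

Part (a) for trivial bundles contains \cite[Theorem 6.1]{FS}. Tameness remains necessary in this generality; see Proposition \ref{prop:tame}. Theorem \ref{th:main} also covers families which are not topological products, and parameter dependence of any class $\Cscr^l$. A universal tame family allows us to drop every hypothesis on $T$ in the basic case.

\begin{corollary}\label{cor:intro}
Let $Y$ be an Oka manifold.
\begin{enumerate}[\rm (a)]
\item Let $\Jscr$ be a continuous tame family of Stein structures on $X$ over an arbitrary topological space $T$. Every continuous map $f:T\times X\to Y$ is homotopic to a $\Jscr$-holomorphic map, by a homotopy which fixes $f(t,\cdot)$ whenever this map is $J_t$-holomorphic.
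\item For every Stein manifold $X$, the space $\Oscr(X,Y)$ is a strong deformation retract of $\Cscr(X,Y)$ in the compact-open topology.
\end{enumerate}
\end{corollary}

L\'arusson \cite{Lar} obtained the deformation retraction in (b) when $X$ has a strongly plurisubharmonic Morse exhaustion function with finitely many critical points.

The regularity hypothesis in \cite{FS} comes from a theorem of Hamilton \cite{Ham}, in the form proved by Greene and Krantz \cite{GK}. That theorem and its refinements \cite{GG,GS} give regularity up to the boundary, and they require closeness of the complex structures in norms involving derivatives. We show that uniform closeness suffices in the interior.

\begin{theorem}\label{th:Hamilton}
Let $(X,J_0)$ be a Stein manifold and $D\Subset X$ an open set. For all complex structures $J$ in a neighbourhood of $J_0$ in the compact-open topology there are biholomorphic maps $F_J$ from $(D,J)$ onto open subsets of $(X,J_0)$ such that $F_J(x)$ is continuous in $(J,x)$ and $F_{J_0}=\Id_D$.
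\end{theorem}

The proof of the main theorem combines the bumping method of Henkin and Leiterer \cite{HL98} with Forstneri\v c's gluing of sprays \cite[Chap.~5]{F17}. We never trivialise $E$ in the parameter, except over small balls and near a given section. Infinite dimensional parameter spaces are handled by an induction over the barycentric subdivision of an open cover.

\section{Families of complex manifolds}\label{sec:families}

Fix $l\in\{0,1,\ldots,\infty\}$ and put $I=[0,1]$. A \emph{parameter space} is a paracompact Hausdorff space if $l=0$, and a second countable $\Cscr^l$ manifold if $l\ge1$. A function on an open subset of $T\times\C^n$ will be called \emph{holomorphic} if it is holomorphic in the second variable and it is continuous together with its $t$-derivatives of order $\le l$. Thus the word always includes the regularity in $t$. Partitions of unity and cut-off functions on $T$ are taken of class $\Cscr^l$.

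A \emph{family} of class $\Cscr^l$ is a Hausdorff space $Z$ with a map $\pi:Z\to T$ and an atlas of homeomorphisms over $T$ onto open subsets of $T\times\C^n$ with holomorphic transition maps. For $S\subset Z$ we write $S_t=S\cap\pi^{-1}(t)$ and $S_Q=S\cap\pi^{-1}(Q)$. The phrase \emph{near $S$} means on an open neighbourhood of $S$ in $Z$. The inverse function theorem takes the following form. If a holomorphic map of families over $T$ restricts, in the fibre over $t_0$, to a biholomorphism on a neighbourhood of a compact set $S$, then it maps a neighbourhood of $S$ in $Z$ isomorphically onto an open set.

A set $K\subset Z$ is \emph{proper} if its fibres are compact and every open set containing $K_{t_0}$ contains $K_t$ for all $t$ near $t_0$. Proper sets are closed. For locally compact $T$ this is the notion used in \cite{FS}. The \emph{hull} of $K$ is the union of the $\Oscr(Z_t)$-convex hulls of the sets $K_t$, and $K$ is \emph{convex} if it equals its hull. In a single Stein manifold, convex will likewise mean holomorphically convex.

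\begin{definition}
A family $Z\to T$ is a \emph{Stein family} if its fibres are Stein, the interiors of countably many proper sets cover $Z$, and the hull of every proper set is proper.
\end{definition}

A \emph{holomorphic fibre bundle} with fibre a complex manifold $Y$ is a map of families $E\to Z$ which is locally isomorphic to $U\times Y\to U$. Sections are always continuous. A \emph{fine neighbourhood} of a section $f$ on $K$ consists of the sections, holomorphic near $K$, whose $l$-jets at the points of $K$ lie in a given open set containing those of $f$. For $l=0$ the jets are just the values.

Besides the basic theory of Stein manifolds \cite{Hor}, we use the following results.

\begin{enumerate}[\rm (A)]
\item \emph{The Oka principle} \cite[Theorem 5.4.4]{F17}. Let $M$ be Stein, $K\subset M$ compact and convex, $Y$ Oka, and $P_0\subset P$ Euclidean compacts. Let $f:P\times M\to Y$ be continuous and fibrewise holomorphic near $P\times K$ and on $P_0\times M$. Then $f$ is homotopic to a fibrewise holomorphic map. The homotopy is fixed over $P_0$, fibrewise holomorphic on a fixed neighbourhood of $P\times K$, and as close to $f$ on $P\times K$ as desired.
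\item \emph{Tubular neighbourhoods} \cite[Sects.~3.1 and 3.3]{F17}. A closed submanifold of $\C^N$ is a holomorphic retract of a neighbourhood. The image of a holomorphic section of a submersion over a Stein manifold has a Stein neighbourhood which is biholomorphic, over the base, to a neighbourhood of the zero section in its normal bundle.
\item \emph{Uniform estimates} \cite{Ker,HL84}. On a smoothly bounded strongly pseudoconvex open set $D\Subset M$ in a Stein manifold, the $\dibar$-equation for bounded smooth closed $(0,1)$-forms has a linear solution operator which is bounded in the sup norms.
\item \emph{Michael's theorem} \cite[Theorem 3.2$''$]{Mic}. A lower semicontinuous map from a paracompact Hausdorff space to the nonempty closed affine subspaces of a Banach space has a continuous selection.
\item \emph{Poletsky's theorem} \cite[Theorem 3.1]{Pol}. Let $\Sigma$ be a compact set with a basis of Stein neighbourhoods, and let $f$ be a continuous map from $\Sigma$ to a complex manifold which is locally a uniform limit of holomorphic maps. Then the graph of $f$ has a basis of Stein neighbourhoods.
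\end{enumerate}

\section{Local triviality near a Stein subset of a fibre}

The next result is a version of the pseudo-rigidity theorem of Andreotti and Vesentini \cite{AV} for families of class $\Cscr^l$.

\begin{theorem}\label{th:trivial}
Let $Z\to T$ be a family, $V\subset Z_{t_0}$ a Stein open set, and $V'\Subset V$ open. There are a neighbourhood $T_0$ of $t_0$ and an isomorphism of $T_0\times V'$ onto an open subset of $Z$ which is the inclusion on $\{t_0\}\times V'$.
\end{theorem}

We need a case of Forstneri\v c's splitting lemma \cite[Theorem 4.1]{F03}. We include the proof in order to record the dependence on the data. A \emph{box} $R\subset\C^N=\R^{2N}$ is a product of compact intervals, and $R(r)$ is its open $r$-neighbourhood in the maximum norm. Suppose that a real coordinate hyperplane cuts $R$ into boxes $R^-$ and $R^+$, and put $R^0=R^-\cap R^+$.

\begin{lemma}\label{lem:split}
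Let $r>0$. For all small $c\in H^\infty(R^0(r))^N$ there are $\alpha\in H^\infty(R^-(r/2))^N$ and $\beta\in H^\infty(R^+(r/2))^N$ with $(\Id+c)\circ\alpha=\beta$ on $R^0(r/2)$. They depend holomorphically on $c$ and equal $\Id$ for $c=0$.
\end{lemma}

\begin{proof}
We may assume that the hyperplane is $\Re z_1=0$. Let $\theta(\Re z_1)$ be a smooth function equal to $0$ for $\Re z_1\le -r/4$ and to $1$ for $\Re z_1\ge r/4$. For $r/2\le \varrho\le r$ and $u\in H^\infty(R^0(\varrho))$, let $v$ be the Cauchy transform of $u\,\partial\theta/\partial\bar z_1$ in the variable $z_1$. Then $\theta u-v\in H^\infty(R^-(\varrho))$ and $(\theta-1)u-v\in H^\infty(R^+(\varrho))$ have difference $u$. They depend linearly on $u$, with bounds independent of $\varrho$.

Put $r_k=(1+2^{-k})r/2$ and $\gamma_0=\Id+c$. Given $\gamma_k=\Id+c_k$ on $R^0(r_k)$, split $c_k=b_k-a_k$ as above and put $\alpha_k=\Id+a_k$, $\beta_k=\Id+b_k$. Then
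\[
\gamma_k\circ\alpha_k=\beta_k+(c_k\circ\alpha_k-c_k).
\]
If $2^k\|c_k\|$ is small, the Cauchy estimates show that $\gamma_{k+1}=\beta_k^{-1}\circ\gamma_k\circ\alpha_k$ is defined on $R^0(r_{k+1})$ and $\|c_{k+1}\|\le C2^k\|c_k\|^2$, with $C$ independent of $k$. The numbers $\eta_k=C2^{k+1}\|c_k\|$ satisfy $\eta_{k+1}\le\eta_k^2$. Hence, for small $c$, the iteration continues indefinitely. The compositions $\alpha_0\circ\cdots\circ\alpha_k$ and $\beta_0\circ\cdots\circ\beta_k$ converge on $R^-(r/2)$ and $R^+(r/2)$, uniformly in $c$, to the required maps. Every step is holomorphic in $c$, so the limits are too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trivial}]
Embed $V$ as a closed submanifold of $\C^N$. Call a box $R$ \emph{good} if the inclusion $V\to\C^N$ extends to a holomorphic map $F$ near $V\cap R$ in $Z$. By composing with a retraction we may assume that $F$ takes values in $V$. It suffices to show that a box containing $\overline{V'}$ is good, since we can then invert $(\pi,F)$. Small boxes are good, as one sees in a chart. By subdivision, it remains to prove that $R$ is good if $R^-$ and $R^+$ are.

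Let $F^\pm$ be the corresponding maps to $V$. For small $r$ and $t$ near $t_0$, the maps $g_t=F^+_t\circ(F^-_t)^{-1}-\Id$ form a $\Cscr^l$ family in $H^\infty(V\cap R^0(3r))^N$, with $g_{t_0}=0$. There is a bounded linear extension operator
\[
\mathcal E:H^\infty(V\cap R^0(3r))\to H^\infty(R^0(r)).
\]
Indeed, Cartan's theorem gives extensions to $R^0(3r)$, so we may take the extension to $R^0(2r)$ of least $L^2$ norm and apply the closed graph theorem. Lemma \ref{lem:split} with $c=\mathcal Eg_t$ gives $\Cscr^l$ families $\alpha_t,\beta_t$, equal to $\Id$ at $t_0$, such that
\[
\alpha_t^{-1}\circ F_t^-=\beta_t^{-1}\circ F_t^+\quad\text{near } V\cap R^0.
\]
The two sides amalgamate into a holomorphic map near $V\cap R$.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $V$ be Stein, $V'\Subset V$ open, $E\to T\times V$ a holomorphic fibre bundle, and $g$ a holomorphic section over $\{t_0\}\times V$. There are a holomorphic vector bundle $\nu\to V$, an open neighbourhood $\Omega$ of the zero section in $\nu|_{V'}$, a neighbourhood $T_0$ of $t_0$, and an isomorphism $\Theta$ over $T_0\times V'$ from $T_0\times\Omega$ onto an open subset of $E$, with $\Theta(t_0,0_x)=g(x)$.
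\end{lemma}

\begin{proof}
By (B), a Stein neighbourhood of $g(V)$ in $E_{t_0}$ embeds over $V$ in the normal bundle $\nu$. Realise $\nu$ as a direct summand of $V\times\C^N$. Theorem \ref{th:trivial}, applied to $E\to T$, extends the $\C^N$-component of this embedding holomorphically to a neighbourhood of $g(\overline{V'})$ in $E$. At a point over $(t,x)$, project its value to $\nu_x$. The inverse of the resulting map to $T\times\nu$ is $\Theta$.
\end{proof}

We call $\Theta$, and also its image, a \emph{tube}.

\section{A theorem of Hamilton in the uniform topology}

In this section $l=0$.

\begin{theorem}\label{th:charts}
Let $\Jscr=\{J_t\}_{t\in T}$ be a continuous family of complex structures on $X$. Then $T\times X$ is a family of class $\Cscr^0$ with fibres $(X,J_t)$.
\end{theorem}

We construct charts of a uniform size by passing from each scale to the next. This resembles Anderson's estimate of the harmonic radius \cite{And}. Let $B(x,r)\subset\C^n$ denote the open ball, $B_r=B(0,r)$, and let $\Jst$ be the standard structure.

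\begin{lemma}\label{lem:compact}
There is $\epsilon_0=\epsilon_0(n)>0$ with the following property. Let $J_k\to J$ uniformly, where $J_k$ and $J$ are complex structures on an open set in $\C^n$ and $\sup|J_k-\Jst|\le\epsilon_0$. Then any uniformly bounded sequence of $J_k$-holomorphic functions $f_k$ has a subsequence converging locally uniformly to a $J$-holomorphic function.
\end{lemma}

\begin{proof}
We have $\dibar f_k=\frac i2\,df_k\circ(\Jst-J_k)$. Fix $p>2n$. For a smooth cut-off function $\theta$, the Calder\'on--Zygmund inequality gives
\[
\|d(\theta f_k)\|_{L^p}\le C\|\dibar(\theta f_k)\|_{L^p}
\le C'\epsilon_0\|d(\theta f_k)\|_{L^p}+C_\theta\sup|f_k|.
\]
If $C'\epsilon_0<1$, the sequence is bounded in $W^{1,p}_{\rm loc}$. A subsequence converges weakly in this space, and locally uniformly, to a solution of $df\circ J=i\,df$. In a $J$-holomorphic chart, $f$ is a weak solution of the Cauchy--Riemann equations, so it is holomorphic.
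\end{proof}

Fix $0<\eta<1/100$ so small that a $\Jst$-holomorphic map $B_r\to\C^n$, $1/5\le r\le1$, which is within $2\eta$ of the identity is injective on $B_{0.9r}$. An \emph{$\eta$-chart} for $J$ on $B(x,r)$ is an injective $J$-holomorphic map $\phi:B(x,r)\to\C^n$ with $|\phi-\Id|\le\eta r$.

We use two consequences of degree theory. A continuous map $B_r\to\C^n$ within $\eta$ of the identity covers $B_{r-\eta}$. Also, if $\psi_t(x)$ is continuous in $(t,x)$ and each $\psi_t$ is an injection of an open subset of $\C^n$ into $\C^n$, then $(t,x)\mapsto(t,\psi_t(x))$ is an open embedding.

\begin{lemma}\label{lem:double}
There is $\epsilon>0$ with the following property. If a complex structure $J$ on $B_5$ satisfies $\sup|J-\Jst|\le\epsilon$ and has an $\eta$-chart on $B(x,1)$ for each $x\in B_4$, then it has an $\eta$-chart on $B_2$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $J_k\to\Jst$. Cover $\overline B_3$ by finitely many balls $B(x_j,1/4)$ with $x_j\in\overline B_3$, and let $\phi_{j,k}$ be $\eta$-charts for $J_k$ on $B(x_j,1)$. By Lemma \ref{lem:compact} we may assume that $\phi_{j,k}\to H_j$, where $H_j$ is $\Jst$-holomorphic and hence injective on $B(x_j,1/2)$. For $k\ge k_0$, the maps $H_j^{-1}\circ\phi_{j,k}$ are injective and $J_k$-holomorphic on $B(x_j,1/4)$, and they converge uniformly to the identity. With the identity at $k=\infty$, they form an atlas of a family
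\[
\{k_0,k_0+1,\ldots,\infty\}\times B_3
\]
over a convergent sequence. Theorem \ref{th:trivial} now gives injective $J_k$-holomorphic maps on $B_2$ which converge uniformly to the identity. For large $k$ they are $\eta$-charts, a contradiction.
\end{proof}

We may assume that $\epsilon<\min\{\eta,\epsilon_0\}$.

\begin{proposition}\label{prop:uniform}
Every complex structure $J$ on $B_5$ with $\sup|J-\Jst|\le\epsilon$ has an $\eta$-chart on $B_1$.
\end{proposition}

\begin{proof}
We claim that for $r=2^{-j}$, $j\ge0$, there is an $\eta$-chart on $B(x,r)$ whenever $|x|\le4(1-r)$.

The map $A_x=\frac12(\Id-\Jst J(x))$ is $(J(x),\Jst)$-linear and within $\epsilon/2$ of the identity. If $\psi$ is a $J$-holomorphic chart at $x$, then so is
\[
y\longmapsto x+A_x(d\psi_x)^{-1}\bigl(\psi(y)-\psi(x)\bigr).
\]
Cover $\overline B_4$ by finitely many charts $\psi$ and use the uniform continuity of $d\psi$. This proves the claim for all sufficiently small $r$, depending on $J$. The norm $\sup|J-\Jst|$ is invariant under translations and dilations. Hence Lemma \ref{lem:double} shows that the claim for $r\le 1/2$ implies the claim for $2r$. After finitely many steps we reach $r=1$.
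\end{proof}

\begin{proof}[Proof of Theorem \ref{th:charts}]
Let $\mathcal J$ be the set of structures in Proposition \ref{prop:uniform}, with the uniform metric. For $J\in\mathcal J$, let $A_J$ be the closure in $\Cscr(\overline B_{1/4})$ of the $J$-holomorphic functions on $B_{1/2}$. We show that $J\mapsto A_J$ is lower semicontinuous.

Let $J_k\to J$, and let $\phi_k$ and $\phi$ be $\eta$-charts for these structures on $B_1$. Every subsequence of $\phi_k$ has a subsequence converging to a $J$-holomorphic map $\psi$ with $|\psi-\Id|\le\eta$. The map $\psi\circ\phi^{-1}$ is $\Jst$-holomorphic on $B_{1-\eta}$ and within $2\eta$ of the identity, so $\psi$ is injective on $B_{1/2}$. If $f$ is $J$-holomorphic on $B_{1/2}$, then $f\circ\psi^{-1}$ is holomorphic on $B_{1/2-\eta}$. It is therefore a uniform limit on $\overline B_{1/4+\eta}$ of polynomials $q$. Along the subsequence, $q\circ\phi_k\in A_{J_k}$ converges to $q\circ\psi$. Thus the distance from $f$ to $A_{J_k}$ tends to zero, as required.

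By (D) there is a continuous selection $\psi_J\in(A_J)^n$ with $\psi_{\Jst}=\Id$. For $J$ near $\Jst$, the map $\psi_J$ is $J$-holomorphic on $B_{1/4}$ and within $\eta$ of the identity. Comparison with an $\eta$-chart, as above, shows that it is injective on $B_{1/8}$.

Given $(t_0,x_0)\in T\times X$, identify a neighbourhood of $x_0$ with a neighbourhood of $\overline B_5$ by a $J_{t_0}$-holomorphic chart centred at $x_0$. Then $t\mapsto J_t\in\mathcal J$ is defined and continuous near $t_0$, and $(t,x)\mapsto(t,\psi_{J_t}(x))$ is a chart at $(t_0,x_0)$. The transition maps between such charts are continuous and fibrewise holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Hamilton}]
Let $T$ be the metrisable space of all complex structures on $X$. Apply Theorems \ref{th:charts} and \ref{th:trivial} with $\overline D\subset V'$, and invert the resulting isomorphism.
\end{proof}

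\section{Localisation in the parameter space}

Let $E\to Z$ be a holomorphic fibre bundle and $K,L\subset Z$ proper sets. A \emph{$K$-homotopy} is a homotopy of sections $f_s$, $s\in I$, which is holomorphic near $I\times K$, with $(s,t)$ regarded as the parameter. We speak of \emph{small} $K$-homotopies if they can be chosen in any given fine neighbourhood of the constant homotopy on $I\times K$.

\begin{definition}
Let $Q\subset T$ be closed. A section $f$ is \emph{$(K,L,Q)$-deformable} if there are small $K$-homotopies, stationary over a neighbourhood of $Q$, from $f$ to sections which are holomorphic near $L$.
\end{definition}

We concatenate homotopies after a fixed smooth reparametrisation which is constant near the endpoints. Concatenation preserves smallness, and so does replacing $s$ by $s\chi(t)$ for a fixed cut-off function $\chi$. A homotopy defined over $T\times V'\subset T\times V$ is made global by replacing $s$ by $s\theta(x)$, where $\theta$ has compact support in $V'$.

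\begin{remark}\label{rem:Q}
If $f$ is holomorphic near $L_Q$, then it is holomorphic near $L_{Q'}$ for some closed neighbourhood $Q'$ of $Q$. To show that $f$ is $(K,L,Q)$-deformable, it suffices to find $(K\cup L_{Q'})$-homotopies which are small on $K$ and end in sections holomorphic near $L$. Indeed, we may replace $s$ by $s\chi(t)$, where $\chi=0$ near $Q$ and $\chi=1$ near $T\setminus\inte Q'$.
\end{remark}

Given an open cover $\{U_i\}$ of $T$, choose a locally finite partition of unity with $\supp\chi_i\subset U_i$. For a finite nonempty set of indices $\sigma$ put
\begin{equation}\label{eq:cover}
d_\sigma=\min_{i\in\sigma}\chi_i-\max_{j\notin\sigma}\chi_j,\qquad
W_\sigma=\{d_\sigma>0\},\qquad P_\sigma=\{d_\sigma\ge3^{-|\sigma|}\},
\end{equation}
where an empty maximum is $0$. The sets $W_\sigma$ form a locally finite family, and $\overline W_\sigma\subset U_i$ for $i\in\sigma$. Each $W_\sigma$ is an open $F_\sigma$ set, hence again a parameter space. If $W_\sigma$ meets $W_\tau$, then $\sigma\subset\tau$ or $\tau\subset\sigma$. The closed sets $P_\sigma$ cover $T$. Indeed, if $a_1\ge a_2\ge\cdots$ are the values $\chi_i(t)$, then $\sum_k k(a_k-a_{k+1})=1>\sum_k k3^{-k}$.

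\begin{lemma}\label{lem:patch}
Let $f$ be a section, $K,L$ proper sets, and $Q\subset T$ closed. Suppose that for each $\sigma$ we are given proper sets $K^\sigma\subset K^\sigma_+$ and $L^\sigma\subset L^\sigma_+$ lying over $\overline W_\sigma$, and an open set $\Ncal_\sigma\subset E$ containing $f(K^\sigma_+)$, such that the following hold.
\begin{enumerate}[\rm (a)]
\item $K\subset K^\sigma$ and $L\subset L^\sigma$ over $\overline W_\sigma$. If $\tau\subsetneq\sigma$, then $K^\sigma_+\subset K^\tau$ and $L^\sigma_+\subset L^\tau$ over $\overline W_\sigma\cap\overline W_\tau$.
\item $f$ is holomorphic near $K^\sigma_+\cup(L^\sigma_+)_Q$.
\item Let $Q'$ be closed in $W_\sigma$, and let $g$ be a section over $W_\sigma$ which is holomorphic near $K^\sigma_+\cup(L^\sigma_+)_{Q'}$ and maps $K^\sigma_+$ into $\Ncal_\sigma$. Then $g$ is $(K^\sigma,(L^\sigma)_{P_\sigma},Q')$-deformable over $W_\sigma$.
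\end{enumerate}
Then $f$ is $(K,L,Q)$-deformable.
\end{lemma}

\begin{proof}
At stage $k=1,2,\ldots$ we deform the section over the pairwise disjoint sets $W_\sigma$ with $|\sigma|=k$. We arrange that the following holds after stage $k$.
\begin{itemize}
\item The section is unchanged over a neighbourhood of $Q$.
\item It is holomorphic near $(L^\tau)_{P_\tau}$ whenever $|\tau|\le k$.
\item It is holomorphic near $K^\sigma_+$ and maps this set into $\Ncal_\sigma$ whenever $|\sigma|>k$.
\end{itemize}
This is true for $k=0$. Assume it for $k-1$, and let $|\sigma|=k$. By (a) and (b), condition (c) applies to the current section with
\[
Q'=W_\sigma\cap\Big(Q\cup\bigcup_{\tau\subsetneq\sigma}P_\tau\Big).
\]
In the resulting homotopy replace $s$ by $s\chi_\sigma(t)$, where $\chi_\sigma=1$ near $P_\sigma$ and $\supp\chi_\sigma\subset W_\sigma$. This gives the first two properties. If $|\sigma'|>k$ and $\overline W_{\sigma'}$ meets $W_\sigma$, then $\sigma\subsetneq\sigma'$, so $K^{\sigma'}_+\subset K^\sigma$ over the intersection. The sets $\overline W_{\sigma'}$ form a locally finite family, so a sufficiently small $K^\sigma$-homotopy preserves the third property.

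Locally in $T$, only finitely many stages are nontrivial. Their concatenation is the required small $K$-homotopy.
\end{proof}

The next lemma makes a section which is holomorphic over $Q$ holomorphic over a neighbourhood of $Q$, on a given proper set.

\begin{lemma}\label{lem:Q}
Let $l=0$. Let $K\subset L$ be proper sets such that every $L_t$ has a basis of Stein neighbourhoods, let $O\supset L$ be open, and let $Q\subset T$ be closed. Assume that the section $f$ is holomorphic near $K$ and on a neighbourhood of $L_Q$ in $Z_Q$. Then there are small $K$-homotopies, stationary over $Q$ and outside $O$, from $f$ to sections holomorphic near $L_Q$ in $Z$.
\end{lemma}

\begin{proof}
By Theorem \ref{th:trivial} and Lemma \ref{lem:tube}, each point of $Q$ has a neighbourhood $U$ with the following properties. There are an open subset $U\times V$ of $O$, open sets $V_1\Subset V_2\Subset V$ with $L_U\subset U\times V_1$, and a tube $\Theta$ which contains $f(U\times\overline V_2)$. Moreover, $f(t,\cdot)$ is holomorphic on $V$ for $t\in Q\cap U$. Let $\Pi$ be the orthogonal projection of $L^2(V_2,\nu)$ onto the holomorphic sections, for some Hermitian metrics on $V$ and $\nu$. Let $\theta$ have compact support in $V_2$ and equal $1$ on $V_1$.

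Apply \eqref{eq:cover} to the cover formed by these sets $U$ and $T\setminus Q$. Treat the sets $W_\sigma$ which meet $Q$ in the order of increasing $|\sigma|$. The current section agrees with $f$ over $Q$. Hence, for $t$ near $Q\cap P_\sigma$, it has the form $\Theta(t,\xi_t)$ on $\overline V_2$. The sections $\Pi\xi_t$ are holomorphic and continuous in $t$, and $\Pi\xi_t=\xi_t$ for $t\in Q$. Use the homotopy
\[
\xi_t+s\chi(t)\theta\cdot(\Pi\xi_t-\xi_t),
\]
where $\chi=1$ near $Q\cap P_\sigma$. It is well defined, and as small as desired, if $\supp\chi\subset W_\sigma$ lies in a sufficiently small neighbourhood of $Q\cap P_\sigma$. It preserves holomorphicity near any point of $L$, and its endpoint is holomorphic near $L_{Q\cap P_\sigma}$. The process is locally finite.
\end{proof}

\section{Families of maps from a fixed Stein manifold}

For compact sets, $A\Subset A'$ means that $A\subset\inte A'$. In this section we extend (A) to all parameter spaces.

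\begin{proposition}\label{prop:fixed}
Let $M$ be Stein and $Y$ Oka. Let $K\subset L\subset M$ be compact convex sets with compact neighbourhoods $K^+$ and $L^+$. Let $P$ be a parameter space and $Q\subset P$ a closed set. Every continuous map $f:P\times M\to Y$ which is holomorphic near $(P\times K^+)\cup(Q\times L^+)$ is $(P\times K,P\times L,Q)$-deformable.
\end{proposition}

\begin{proof}[Proof for $l=0$]
We factor $f$ approximately through a nerve, as in the theory of absolute neighbourhood retracts; compare \cite{Lar}.

\emph{Step 1: a retraction.}
Choose compact convex sets $K\Subset K_1\Subset K_2\subset K^+$ and $L\Subset L_1\Subset L_2\subset L^+$ with $K_2\subset L_1$. Embed $Y$ as a closed smooth submanifold of $\R^d$, and let $\kappa$ be a retraction of an open neighbourhood onto $Y$. Let $\Tcal\subset\Cscr(L_2,\R^d)$ be the open set of maps into this neighbourhood. Let $\Mcal_L\subset\Mcal_K\subset\Tcal$ be the closed sets of $Y$-valued maps which are holomorphic on $\inte L_2$ and on $\inte K_2$, respectively.

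Apply Lemma \ref{lem:Q} twice to the map $(u,z)\mapsto\kappa(u(z))$ on $\Tcal\times\inte L_2$, with homotopies that are stationary outside a compact subset of $\inte L_2$. We obtain a homotopy $r^L_s$ and a map $r^K$, from $\Tcal$ to $\Cscr(L_2,Y)$, with the following properties.
\begin{itemize}
\item $r_0^L(u)=\kappa\circ u$, and every $r_s^L$ fixes $\Mcal_L$ pointwise. For $u$ near $\Mcal_L$, the map $r_1^L(u)$ is holomorphic near $L_1$, so it lies in $\Mcal_K$.
\item $r^K$ fixes $\Mcal_K$ pointwise. For $u$ near $\Mcal_K$, the map $r^K(u)$ is holomorphic near $K_1$.
\end{itemize}
Put $R(u,s)=r^K(r_s^L(u))$ and $f_p=f(p,\cdot)|_{L_2}\in\Mcal_K$. Choose a continuous $\lambda:P\to I$ which equals $1$ on a closed neighbourhood $Q'$ of $Q$ and satisfies $f_p\in\Mcal_L$ whenever $\lambda(p)>0$. Then $\hat f(p)=(f_p,\lambda(p))$ satisfies $R(\hat f(p))=f_p$.

\emph{Step 2: the nerve.}
Let the continuous function $\epsilon:P\to(0,\infty)$ prescribe the precision of approximation on $K$. For $p\in P$ choose $\delta_p>0$ such that the ball $\mathcal D_p\subset\Cscr(L_2,\R^d)\times I$ of radius $2\delta_p$ about $\hat f(p)$ has the following properties. The map $R$ is defined on $\mathcal D_p$, and its values are holomorphic near $K_1$ and belong to
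\[
\Ucal_p=\{u:\ \textstyle\sup_K|u-f_p|<\epsilon(p)/3\}.
\]
If $\lambda(p)=1$, then $R(u,1)$ is holomorphic near $L_1$ for $(u,1)\in\mathcal D_p$. Choose a neighbourhood $U_p$ of $p$ on which $\hat f$ is within $\delta_p$ of $\hat f(p)$ and $\epsilon>2\epsilon(p)/3$, and which avoids $Q'$ if $\lambda(p)<1$.

Take a locally finite partition of unity with $\supp\chi_j\subset U_{p_j}$. Let $N$ be the nerve of the sets $\{\chi_j>0\}$ and $\chi:P\to|N|$ the canonical map. Let $N'$ be the subcomplex of the simplices whose sets have a common point in $Q'$. If $p$ is a common point of the sets of a simplex $\sigma$, then $\hat f(p)$ and all $\hat f(p_j)$, $j\in\sigma$, lie in $\mathcal D_{p_i}$, where $i\in\sigma$ maximises $\delta_{p_i}$. Hence
\[
g(a)=R\Big(\sum_j a_j\hat f(p_j)\Big),\qquad a\in|N|,
\]
is well defined and maps $\sigma$ into $\Ucal_\sigma=\bigcup_{j\in\sigma}\Ucal_{p_j}$. The homotopy
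\begin{equation}\label{eq:nerve}
R\Big((1-s)\hat f(p)+s\sum_j\chi_j(p)\hat f(p_j)\Big)
\end{equation}
connects $f$ to $g\circ\chi$. It is holomorphic on $\inte K_1$, and also on $\inte L_1$ when $p\in Q'$. Likewise, $g$ is holomorphic on $\inte L_1$ over $N'$.

\emph{Step 3: induction over the skeleta.}
Choose a Stein open set $M'$ with $L\subset M'\subset L_1$. Choose compact convex sets $K_{(0)}\Supset K_{(1)}\Supset\cdots$ in $M'\cap\inte K_1$ which all contain a fixed neighbourhood of $K$. We construct a homotopy $g_s:|N|\times M'\to Y$, stationary over $N'$, from $g$ to a fibrewise holomorphic map. Over each $k$-simplex $\sigma$ it will be holomorphic near $K_{(k)}$ and will stay in $\Ucal_\sigma$.

Suppose that it is defined over the boundary of a simplex $\sigma\notin N'$. It is then given on the disc $\Delta=(\sigma\times\{0\})\cup(b\sigma\times I)$, and it is holomorphic on $M'$ over $b\Delta=b\sigma\times\{1\}$. Apply (A) to the pair $(\Delta,b\Delta)$ and the set $K_{(k)}$. A homotopy of $\Delta$ which is fixed on $b\Delta$ gives an extension to $\sigma\times I$. Since $\Delta$ is compact and $\Ucal_\sigma$ is open, the extension can be kept in $\Ucal_\sigma$.

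Now follow \eqref{eq:nerve} by $g_s\circ\chi$. At a point $p$, each map in this homotopy lies in $\Ucal_{p_j}$ for some $j$ with $\chi_j(p)>0$. The map $f_p$ lies in the same set, so the error on $K$ is less than $2\epsilon(p_j)/3<\epsilon(p)$. Remark \ref{rem:Q} and a cut-off in $M'$ complete the proof.
\end{proof}

\begin{proof}[Proof for $l\ge1$]
We complexify the parameter, following Forstneri\v c \cite[Sect.~6]{F24}. Apply Lemma \ref{lem:patch} to a cover by relatively compact coordinate domains, with $K^\sigma=K^\sigma_+=\overline W_\sigma\times K$ and $L^\sigma=L^\sigma_+=\overline W_\sigma\times L$. This reduces the problem to the following one. The set $P$ is open in $\R^m$, $\Lambda_0\subset P$ is compact, $f$ is holomorphic near $(P\times K)\cup(Q\times L)$, and we must show that $f$ is $(P\times K,\Lambda_0\times L,Q)$-deformable.

Choose a compact neighbourhood $\Lambda\subset P$ of $\Lambda_0$ and a closed neighbourhood $Q'$ of $Q$ such that $f$ is holomorphic near
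\[
\Sigma=(\Lambda\times K)\cup((\Lambda\cap Q')\times L).
\]
It suffices to find, over a neighbourhood of $\Lambda$, small $\Sigma$-homotopies from $f$ to holomorphic maps. We then replace $s$ by $s\chi(p)$, where $\supp\chi\subset\inte\Lambda$, $\chi=0$ near $Q$, and $\chi=1$ near $\Lambda_0\setminus\inte Q'$.

The compact set $\Sigma$ is convex in $\C^m\times M$. Indeed, $\Lambda$ is polynomially convex, and a point $(p,z)\notin\Sigma$ with $p\in\Lambda$ is separated from $\Sigma$ by a function $h(z)\exp(-C\sum_j(\zeta_j-p_j)^2)$.

Fix a finite $k\le l$. Every function $u$ which is holomorphic near $\Sigma$ in $P\times M$ is a $\Cscr^k(\Sigma)$ limit of functions in $\Oscr(\C^m\times M)$. To see this, use a partition of unity in $p$ to reduce to $u\in\Cscr^l_c(U,\Oscr(\Omega))$, where $\Omega$ is a Runge neighbourhood of all $\Sigma_p$, $p\in U$. Approximate $u$ by finite sums $\sum\psi_j(p)h_j(z)$ with $\psi_j\in\Cscr^l_c(U)$ and $h_j\in\Oscr(M)$, and then approximate the $\psi_j$ by polynomials.

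In local coordinates $f$ is a uniform limit of polynomials. By (E), the graph of $f|_\Sigma$ has a Stein neighbourhood $\Ncal\subset\C^m\times M\times Y$. Embed $\Ncal$ in $\C^d$, and let $\varpi$ be a holomorphic neighbourhood retraction onto $\Ncal$ followed by the projection to $Y$. For a map $u$ with graph in $\Ncal$, let $\hat u$ be its graph map to $\C^d$, so that $\varpi\circ\hat u=u$. Extend $f$ by $f(\Re\zeta,z)$ to $O\times M$, where $O\subset\C^m$ is a small Stein neighbourhood of $\Lambda$.

Choose $H\in\Oscr(\C^m\times M)^d$ close to $\hat f$ in $\Cscr^k(\Sigma)$. Let $\theta$ be a cut-off function which is supported where $H$ is close to $\hat f$ and equals $1$ near a compact convex neighbourhood $\Sigma'$ of $\Sigma$. The homotopy $\varpi(\hat f+s\theta(H-\hat f))$ deforms $f$ to a map which is holomorphic near $\Sigma'$ in $O\times M$. By (A) we deform it further to a map $F\in\Oscr(O\times M,Y)$, with approximation on $\Sigma'$. The combined homotopy $f_s$ is uniformly close to $f$ on $\Sigma'$. By the Cauchy estimates, $F$ is close to $f$ in $\Cscr^k(\Sigma)$. Finally, replace $f_s$ on $\Sigma'$ by
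\[
\varpi\big(\theta'((1-s)\hat f+s\hat F)+(1-\theta')\hat f_s\big),
\]
where $\theta'=1$ near $\Sigma$ and $\supp\theta'\subset\inte\Sigma'$. For real parameters this is the required $\Sigma$-homotopy.
\end{proof}

\section{The Oka principle for Stein families}

We now state and prove the main result.

\begin{theorem}\label{th:main}
Let $l\in\{0,1,\ldots,\infty\}$ and assume the following.
\begin{enumerate}[\rm (a)]
\item $T$ is a paracompact Hausdorff space if $l=0$, and a second countable $\Cscr^l$ manifold if $l\ge1$.
\item $Z\to T$ is a Stein family of class $\Cscr^l$.
\item $E\to Z$ is a holomorphic fibre bundle of class $\Cscr^l$ whose fibre $Y$ is an Oka manifold.
\item $K\subset Z$ is proper and convex, and $Q\subset T$ is closed.
\item $f$ is a continuous section which is holomorphic near $K$. It is holomorphic on $Z_Q$ if $l=0$, and near $Z_Q$ if $l\ge1$.
\end{enumerate}
Given a fine neighbourhood $\Ucal$ of $f$ on $K$, there are an open set $U\supset K$ and a homotopy of sections $f_s$, $s\in I$, such that:
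\begin{enumerate}[\rm (i)]
\item $f_0=f$;
\item every $f_s$ is holomorphic on $U$;
\item every $f_s$ belongs to $\Ucal$;
\item $f_1$ is holomorphic on $Z$, and in particular of class $\Cscr^l$ in $t$;
\item $f_s=f$ on $Z_Q$ for every $s$.
\end{enumerate}
\end{theorem}

The next two lemmas concern the following situation.
\begin{itemize}
\item[$(*)$] $V$ is a Stein manifold, $P$ is a parameter space, and $E\to P\times V$ is a holomorphic fibre bundle with Oka fibre $Y$. Each point of $V$ has a neighbourhood $B$ such that $E$ is trivial over $P\times B$.
\end{itemize}

\begin{lemma}\label{lem:bump}
Assume $(*)$. Let $B\Subset B'\Subset B''\subset V$ be concentric coordinate balls such that $E$ is trivial over $P\times B''$. Let $\rho'\le\rho$ be smooth strongly plurisubharmonic exhaustion functions on $V$ with $\supp(\rho-\rho')\subset B$. Let $c'<c$, and let $Q\subset P$ be closed. Every section $f$ which is holomorphic near $(P\times\{\rho\le c\})\cup(Q\times\{\rho'\le c\})$ is $(P\times\{\rho\le c'\},P\times\{\rho'\le c'\},Q)$-deformable.
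\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a tube.}
By Lemma \ref{lem:tube}, $P$ is covered by open sets $U_i$ such that $f(U_i\times\{\rho\le c\})$ lies in a tube over $U_i$. Choose $c=c_0>c_1>\cdots>c'$. For $|\sigma|=k$, let $K^\sigma$, $K^\sigma_+$, $L^\sigma$, $L^\sigma_+$ be the products of $\overline W_\sigma$ with
\[
\{\rho\le c_k\},\quad\{\rho\le c_{k-1}\},\quad\{\rho'\le c_k\},\quad\{\rho'\le c_{k-1}\},
\]
and let $\Ncal_\sigma$ be the tube of some $i\in\sigma$. By Lemma \ref{lem:patch} we may assume that $f=\Theta(p,\xi(p,z))$ near $P\times\{\rho\le c\}$ for a single tube $\Theta:P\times\Omega\to E$. Here $\Omega\subset\nu$, and $\nu$ is a vector bundle over a Stein neighbourhood of $\{\rho\le c\}$. Choose a holomorphic bundle surjection $q$ from a trivial bundle of rank $N$ onto $\nu$, and a holomorphic right inverse $\iota$. Let $\B\subset\C^N$ be the unit ball.

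\emph{Step 2: a gluing equation.}
Choose a regular value $c_*\in(c',c)$ of $\rho'$ and put
\[
D=\{\rho'<c_*\},\qquad A=\{\rho<c_*\},\qquad C=A\cap B.
\]
Then $D=A\cup(D\cap B)$, and these two sets intersect in $C$. Let $\theta\in\Cscr_c^\infty(B)$ equal $1$ near $\supp(\rho-\rho')$. For $u\in H^\infty(C)^N$, the form $u\,\dibar\theta$ extends by zero to a bounded closed form on $D$. Let $v$ be the solution of $\dibar v=u\,\dibar\theta$ given by (C). Then
\[
\Acal u=\theta u-v\in H^\infty(A)^N,\qquad
\Bcal u=(\theta-1)u-v\in H^\infty(D\cap B)^N
\]
define bounded linear operators with $\Acal u-\Bcal u=u$ on $C$.

Choose $\delta>0$ with $\delta(1+\|\Bcal\|)\le1/4$. Let $\phi\in H^\infty(C\times\B)^N$ satisfy $\|\phi\|<\delta$. By the Cauchy estimates, $u\mapsto\phi(\cdot,\Bcal u(\cdot))$ is a $\frac12$-contraction of the closed $\delta$-ball in $H^\infty(C)^N$. Its fixed point $u(\phi)$ is holomorphic in $\phi$, being a uniform limit of iterates, and it vanishes if $\phi(\cdot,0)=0$. The maps $a=\Acal u(\phi)$ and $b=\Bcal u(\phi)$ satisfy
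\begin{equation}\label{eq:glue}
a(z)=b(z)+\phi(z,b(z)),\qquad z\in C.
\end{equation}

\emph{Step 3: a spray.}
Over $P\times B''$ we regard sections as maps to $Y$. The sets $C^+=\{\rho\le c\}\cap\overline{B'}$ and $D^+=\{\rho'\le c\}\cap\overline{B'}$ are convex in $B''$. Put $S=(P\times C^+)\cup(Q\times D^+)$. We construct a continuous map $G:P\times B''\times\C^N\to Y$, holomorphic near $S\times2\overline\B$, with $G(p,z,0)=f(p,z)$, such that on $P\times C^+\times\overline\B$ we have
\begin{equation}\label{eq:spray}
G(p,z,w)=\Theta\big(p,\xi(p,z)+r(p)(q_zw+\omega(p,z,w))\big),\qquad|\iota\omega|<\delta/2.
\end{equation}
Here $r$ is a positive $\Cscr^l$ function on $P$.

Let $\lambda_j(p,z)\in T_{f(p,z)}Y$ be the derivative of $\Theta(p,\xi(p,z)+q_zw)$ with respect to $w_j$ at $w=0$. Fix $p_0\in P$. By the Oka--Weil theorem, $\lambda_j(p_0,\cdot)$ can be approximated on $C^+$ by holomorphic sections of $f(p_0,\cdot)^*TY$ over a Stein neighbourhood of $S_{p_0}$. By (B) and Cartan's theorem, these extend to holomorphic vector fields tangent to $Y$ on a neighbourhood of the graph of $f(p_0,\cdot)$ over $S_{p_0}$. For $p$ near $p_0$, this neighbourhood contains the graph of $f(p,\cdot)$ over $S_p$, and the approximation persists. A partition of unity on $P$ now gives holomorphic vector fields $v_1,\ldots,v_N$, tangent to $Y$ and defined near the graph of $f|_S$, with
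\[
|\iota\,d\Theta^{-1}(v_j\circ f-\lambda_j)|<\delta/(4N)\quad\text{on }P\times C^+.
\]
Let $\theta_1(p,z)$ be a continuous cut-off function which equals $1$ near $S$ and has proper support in the set where all $v_j\circ f$ are defined. Let $\theta_2(w)$ have compact support and equal $1$ near $2\overline\B$. Define $G(p,z,w)$ as the image of $f(p,z)$ under the time-one flow of
\[
r(p)\,\theta_1(p,z)\,\theta_2(w)\sum_j w_jv_j(p,z,\cdot).
\]
Locally in $p$, this flow exists and Taylor's formula gives \eqref{eq:spray} for all sufficiently small values of $r$. A partition of unity provides a suitable function $r$.

\emph{Step 4: gluing.}
Apply Proposition \ref{prop:fixed} to $G$, with $M=B''\times\C^N$ and the pair of convex sets
\[
(\{\rho\le c_*\}\cap\overline B)\times\overline\B\ \subset\ (\{\rho'\le c_*\}\cap\overline B)\times\overline\B.
\]
We get small homotopies $G_s$, stationary near $Q$, such that $G_1$ is holomorphic on $P\times(D\cap B)\times\B$. On $P\times C\times\B$, write $G_s$ in the form \eqref{eq:spray}, with $\omega_s$ in place of $\omega$. Then $\phi_{s,p}=\iota\omega_s(p,\cdot,\cdot)$ is a $\Cscr^l$ family in the open $\delta$-ball of $H^\infty(C\times\B)^N$. It can be made arbitrarily close to $\phi_{0,p}$ in the fine $\Cscr^l$ topology on $I\times P$.

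Let $a_{s,p}$ and $b_{s,p}$ be the corresponding solutions of \eqref{eq:glue}. Since $\phi_{0,p}(\cdot,0)=0$, they vanish for $s=0$ and for $p$ near $Q$, and they are arbitrarily small in the fine $\Cscr^l$ topology. Put
\[
f_s(p,z)=
\begin{cases}
\Theta\big(p,\xi(p,z)+r(p)\,q_za_{s,p}(z)\big),&z\in A,\\
G_s(p,z,b_{s,p}(z)),&z\in D\cap B.
\end{cases}
\]
Applying $q_z$ to \eqref{eq:glue} shows that the two expressions agree on $C$. This homotopy starts at $f$ and is stationary near $Q$. It is holomorphic on $P\times A$ and small on $P\times\{\rho\le c'\}$, and $f_1$ is holomorphic on $P\times D$. A cut-off in $D$ makes it global.
\end{proof}

\begin{lemma}\label{lem:constant}
Assume $(*)$. Let $K\subset L\subset V$ be compact convex sets with compact neighbourhoods $K^+$ and $L^+$, and let $Q\subset P$ be closed. Every section which is holomorphic near $(P\times K^+)\cup(Q\times L^+)$ is $(P\times K,P\times L,Q)$-deformable.
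\end{lemma}

\begin{proof}
By \cite[Theorem 5.1.6]{Hor} and a regularised maximum, there are smooth strongly plurisubharmonic exhaustion functions $\rho'\le\rho$ such that
\[
\rho|_K<-1,\quad\rho'|_L<-1,\quad\{\rho\le0\}\subset K^+,\quad\{\rho'\le0\}\subset L^+.
\]
Choose smooth functions $\theta_1,\ldots,\theta_m\ge0$, each supported in a ball $B$ as in Lemma \ref{lem:bump}, whose sum is at most $1$ and equals $1$ on $\{\rho'\le1\}$. Extend the sequence $\theta_i$ periodically and put
\[
\rho_j=\rho-\frac1N(\theta_1+\cdots+\theta_j)(\rho-\rho')+\kappa\circ\rho',\qquad 0\le j\le Nm,
\]
where $\kappa$ is smooth, convex, nondecreasing and zero on $(-\infty,0]$. On $\{\rho'\le1\}$, the function $\rho_j-\kappa\circ\rho'$ is within $O(1/N)$, in the $\Cscr^2$ norm, of a convex combination of $\rho$ and $\rho'$. Hence all $\rho_j$ are strongly plurisubharmonic on $V$ if $N$ and $\kappa'(1)$ are large. We have $\rho_0\ge\rho_1\ge\cdots\ge\rho_{Nm}\ge\rho'$. At levels $c\le0$, the functions $\rho_0$ and $\rho_{Nm}$ have the same sublevel sets as $\rho$ and $\rho'$, respectively.

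Choose $0=c_0>c_1>\cdots>c_{Nm}=-1$. Apply Lemma \ref{lem:bump} successively to the pairs $\rho_j\le\rho_{j-1}$ with the levels $c_j<c_{j-1}$. Each step is stationary near $Q$, so the section remains holomorphic near $Q\times L^+$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $Z\to T$ be a family with Stein fibres and $E\to Z$ a holomorphic fibre bundle with Oka fibre. Let $K\subset L$ be proper convex sets and $Q\subset T$ a closed set. Every section $f$ which is holomorphic near $K\cup L_Q$ is $(K,L,Q)$-deformable.
\end{proposition}

\begin{proof}
By Theorem \ref{th:trivial}, each point of $T$ has a neighbourhood $U$ such that $L_U\subset U\times L_0\subset U\times V\subset Z$. Here $V$ is Stein, $L_0\subset V$ is compact and convex, and $(*)$ holds over $U\times V$. The fibres of $K$ and $L$ are convex in $V$. Apply Lemma \ref{lem:patch}, taking $K^\sigma=K^\sigma_+$ and $L^\sigma=L^\sigma_+$ to be the restrictions of $K$ and $L$. Together with a cut-off in $V$, this reduces the proof to the case when $Z=P\times V$ satisfies $(*)$ and $L\subset P\times L_0$. For closed $Q'$ the set $K\cup L_{Q'}$ is proper and convex. By Remark \ref{rem:Q} we may therefore assume that $Q=\varnothing$, and then also that $L=P\times L_0$.

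Let $\rho$ be a strongly plurisubharmonic exhaustion function on $V$ which is negative on $L_0$. By \cite[Theorem 5.1.6]{Hor}, there are an open cover $\{U_i\}$ of $P$ and strongly plurisubharmonic exhaustion functions $\rho_i$ such that $K_{U_i}\subset U_i\times\{\rho_i<0\}$ and $f$ is holomorphic near $U_i\times\{\rho_i\le1\}$. Put $\rho_\sigma=\max(\rho,\max_{i\in\sigma}\rho_i)$. For $|\sigma|=k$, let $K^\sigma$, $K^\sigma_+$, $L^\sigma$, $L^\sigma_+$ be the products of $\overline W_\sigma$ with the convex sets
\[
\{\rho_\sigma\le2^{-k}\},\quad\{\rho_\sigma\le2^{1-k}\},\quad\{\rho\le2^{-k}\},\quad\{\rho\le2^{1-k}\},
\]
and take $\Ncal_\sigma=E$. Conditions (a) and (b) of Lemma \ref{lem:patch} hold by construction, and (c) is Lemma \ref{lem:constant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose an increasing sequence of proper sets whose interiors cover $Z$. Locally over $T$, the set $K$ lies in the interior of one of them. Since $T$ is paracompact, $K$ therefore has a proper neighbourhood. Adding this neighbourhood and taking hulls, we obtain proper convex sets $K=L^0\subset L^1\subset\cdots$ whose interiors cover $Z$, with $K\subset\inte L^1$.

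Put $f^0=f$. Suppose that $f^{j-1}$ is holomorphic near $L^{j-1}$ and satisfies the condition over $Q$ in (e). If $l=0$, we first use Lemma \ref{lem:Q} to make it holomorphic also near $L^j_Q$. If $l\ge1$, this is already the case. Proposition \ref{prop:step} then yields a section $f^j$ which is holomorphic near $L^j$. It is joined to $f^{j-1}$ by a small $L^{j-1}$-homotopy which is stationary over $Q$, and over a neighbourhood of $Q$ if $l\ge1$. Hence the induction continues.

It remains to ensure convergence. The sets $L^j\setminus\inte L^{j-1}$, together with $L^0$, form a locally finite closed cover of $Z$. They are proper over $T$ and hence paracompact, so $Z$ is paracompact. Using a partition of unity on $Z$, combine complete metrics on $Y$ in the local trivialisations of $E$ into a continuous family of metrics on the fibres of $E$. Make the $j$-th homotopy move sections by less than $2^{-j}$ on $L^{j-1}$ in this metric. If $l\ge1$, make it also so small that the derivatives of order $\le l$ converge locally uniformly. Finally, keep all sections in a closed fine neighbourhood of $f$ contained in $\Ucal$.

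Place the $j$-th homotopy on the interval $[1-2^{1-j},1-2^{-j}]$. The result extends continuously to $s=1$, with a holomorphic endpoint. All homotopies after the first are holomorphic on $\inte L^1$, which gives (ii). The other properties hold by construction.
\end{proof}

\section{Tame families of Stein structures}

The hull arguments in this section are adapted from \cite[Proposition 5.3, Lemma 5.4 and Corollary 6.4]{FS}.

\begin{proposition}\label{prop:tame}
For a continuous family $\Jscr$ of Stein structures on $X$ over a paracompact Hausdorff space $T$, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item $\Jscr$ is tame.
\item $T\times X$ is a Stein family of class $\Cscr^0$.
\item The conclusion of Theorem \ref{th:intro}\,{\rm (a)} holds for the trivial bundle with fibre $\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (a). By Theorem \ref{th:charts}, $T\times X$ is a family, and it is exhausted by the products of $T$ with compact sets. Let $K$ be proper, and let $U\subset X$ be a neighbourhood of the hull of $K_{t_0}$. Choose a compact $J_{t_0}$-convex neighbourhood $K'\subset U$ of this hull. For $t$ near $t_0$ we have $K_t\subset K'$ and $\wh{K'}_{J_t}\subset U$. This proves (b). Theorem \ref{th:main} shows that (b) implies (c).

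Assume (c). Taking $Q=\{t_0\}$, we see that every $J_{t_0}$-holomorphic function extends to a $\Jscr$-holomorphic one. Let $K\subset X$ be compact and $\wh K_{J_{t_0}}\subset U\Subset X$, with $U$ open. Each point of $bU$ is separated from $K$ by such a function. By compactness, $\wh K_{J_t}\cap bU=\varnothing$ for $t$ near $t_0$. Applying the Oka--Weil theorem on $\wh K_{J_t}$ to the function equal to $0$ on $U$ and to $1$ off $\overline U$, we get $\wh K_{J_t}\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:intro}]
Part (a) follows from Proposition \ref{prop:tame} and Theorem \ref{th:main}. In case (b), the $(0,1)$-vectors of the structures $J_t$ form a smooth involutive subbundle $\mathcal V$ of the complexified tangent bundle of $T\times X$, and $\mathcal V\oplus\overline{\mathcal V}$ is the complexified tangent bundle of the fibres. By Nirenberg's complex Frobenius theorem \cite{Nir}, such a structure has smooth local coordinates $(t,z)$ with $z$ holomorphic on the fibres. Hence Theorem \ref{th:main} applies with $l=\infty$.
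\end{proof}

To prove Corollary \ref{cor:intro}, we construct a universal tame family. Let $\varrho:X\to[0,\infty)$ be a continuous exhaustion function with minimum $0$, and put $X_c=\{\varrho\le c\}$. For a Stein structure $J$, a number $c\ge0$ and an integer $j\ge1$, put
\[
m_c(J)=\max\{\varrho(x):x\in\wh{(X_c)}_J\},\qquad M_j(J)=\int_j^{j+1}m_c(J)\,dc.
\]
The function $m_c(J)$ is nondecreasing in $c$. Let $\mathscr S$ be the set of Stein structures on $X$, with the coarsest topology which contains the compact-open topology and makes all $M_j$ continuous. This space is metrisable.

\begin{proposition}\label{prop:universal}
The tautological family over $\mathscr S$ is tame. Every continuous tame family over a topological space $T$ defines a continuous map $T\to\mathscr S$.
\end{proposition}

\begin{proof}
Let $K\subset X$ be compact, $J_0\in\mathscr S$, and $U\supset\wh K_{J_0}$ open. Since $m_j\le M_j$, the hulls $\wh K_J$ lie in a fixed set $X_b$ for $J$ near $J_0$. Given $x\in X_b\setminus U$, choose a $J_0$-holomorphic function $g$ with $|g(x)|>\max_K|g|$. By Theorem \ref{th:Hamilton}, it extends to a continuous family of $J$-holomorphic functions $g_J$ on a neighbourhood of $X_b$. By the Oka--Weil theorem, $|g_J|\le\max_K|g_J|$ on $\wh K_J$. Hence a neighbourhood of $x$ avoids $\wh K_J$ for $J$ near $J_0$. Since $X_b\setminus U$ is compact, the first assertion follows.

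Now let $\{J_t\}$ be continuous and tame. Tameness gives
\[
\limsup_{t\to t_0}m_c(J_t)\le m_c(J_{t_0}).
\]
Let $V\Subset X$ be a $J_{t_0}$-Stein Runge open set containing the $J_{t_0}$-convex hull of $X_c$. Inverting the maps in Theorem \ref{th:Hamilton} gives holomorphic embeddings $\Phi_t:(V,J_{t_0})\to(X,J_t)$ which tend to the inclusion as $t\to t_0$. They map the hull of $X_c$ into the $J_t$-convex hull of $\Phi_t(X_c)$. Hence
\[
\liminf_{t\to t_0}m_{c'}(J_t)\ge m_c(J_{t_0})\quad\text{for all }c'>c.
\]
Comparing $M_j$ with its upper and lower Riemann sums, we conclude that $M_j(J_t)$ is continuous at $t_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
The space $T'=\mathscr S\times\Cscr(X,Y)$ is metrisable, and it carries a tame family by Proposition \ref{prop:universal}. The set $Q$ of pairs $(J,u)$ such that $u$ is $J$-holomorphic is closed, as one sees in the charts of Theorem \ref{th:charts}. Apply Theorem \ref{th:intro}\,(a), with $K=\varnothing$, to the evaluation map $T'\times X\to Y$. We obtain a homotopy $H_s:T'\to\Cscr(X,Y)$ such that $H_0(J,u)=u$, the map $H_1(J,u)$ is $J$-holomorphic, and $H_s(J,u)=u$ on $Q$. The homotopy $H_s(J_t,f(t,\cdot))$ proves (a), and fixing $J$ proves (b).
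\end{proof}

\section{Open problems}

For $l\ge1$, Theorem \ref{th:main} assumes the existence of local holomorphic coordinates of class $\Cscr^l$ in $t$. We have derived this from the regularity of $\Jscr$ only for smooth families. Results for finite smoothness are due to Gong \cite{Gong}. Theorem \ref{th:charts} suggests the following question, which we leave open.

\begin{problem}
Let $l\ge1$, and assume that the $t$-derivatives of $J_t(x)$ of order $\le l$ are continuous. Is $T\times X$ a family of class $\Cscr^l$?
\end{problem}

Our method avoids the $\dibar$-Neumann problem, so it does not address the smoothness of Kohn's solution in the parameter, which is the literal content of \cite[Problem 10.1]{FS}. Nor have we treated the embedding problem \cite[Problem 10.2]{FS}, or interpolation.

\begin{problem}
Does Theorem \ref{th:main} hold with jet interpolation along a closed subfamily of complex submanifolds of the fibres?
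\end{problem}

\end{document}
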